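\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}_{\alpha}}
\newcommand{\FL}{(-\Delta)^{\frac{\alpha}{2}}}

\begin{document}
\title[A short proof of super poly-harmonic properties]{A short proof of the super poly-harmonic properties for equations involving higher-order fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Dai and Qin proved that a nonnegative classical solution of $(-\Delta)^{m+\frac{\alpha}{2}}u=f\geq0$ in $\R^{n}$ satisfies $(-\Delta)^{i+\frac{\alpha}{2}}u\geq0$ for $i=0,\dots,m-1$. We give a short, self-contained proof of this theorem, based on the mean value inequality for the ordinary Laplacian and one rescaled test function. It needs no Green's function, Poisson kernel, radial ODE analysis or distinction of cases, and it does not use the sign of $u$. As consequences, we obtain the sub poly-harmonic properties and two Liouville theorems.
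\end{abstract}
\maketitle

{\small {\bf Keywords:} Super poly-harmonic properties; Higher-order fractional Laplacians; Mean value inequality; Liouville theorems.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $n\geq1$ and $m\geq1$ be integers and let $0<\alpha<2$. This paper deals with the equation
\begin{equation}\label{PDE}
(-\Delta)^{m+\frac{\alpha}{2}}u(x)=f(x,u,Du,\cdots),\qquad x\in\R^{n}.
\end{equation}
We write $\La(\R^{n})$ for the space of measurable functions $w$ with
\[
\|w\|_{\La}:=\int_{\R^{n}}\frac{|w(x)|}{1+|x|^{n+\alpha}}\,dx<\infty .
\]
This space is invariant under translations and dilations. For $w\in C^{2}\cap\La(\R^{n})$, the fractional Laplacian is
\begin{equation}\label{defn}
\FL w(x):=C_{n,\alpha}\lim_{\varepsilon\to0}\int_{|y-x|\geq\varepsilon}\frac{w(x)-w(y)}{|x-y|^{n+\alpha}}\,dy,
\end{equation}
where $C_{n,\alpha}>0$ is the usual normalizing constant. For integers $i\geq0$ we set $(-\Delta)^{i+\frac{\alpha}{2}}:=(-\Delta)^{i}\FL$.

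By a \emph{classical solution} of \eqref{PDE} we mean a function $u$ such that
\begin{equation}\label{class}
u\in C^{2}\cap\La(\R^{n}),\qquad \FL u\in C^{2m}(\R^{n}),
\end{equation}
and \eqref{PDE} holds at every point. The solutions in \cite{CDQ} belong to $C^{2m+[\alpha],\{\alpha\}+\epsilon}_{loc}\cap\La(\R^{n})$. The H\"older condition is imposed there precisely to ensure that $\FL u\in C^{2m}(\R^{n})$ (see \cite{S}), so these solutions satisfy \eqref{class}. Sign conditions on $f$ always refer to the function $x\mapsto f(x,u(x),Du(x),\cdots)$.

\subsection{Super poly-harmonic properties of solutions}
Positivity of the intermediate Laplacians turns a higher-order equation into a system to which the maximum principle applies. For equations of even order, such positivity was proved by Lin \cite{Lin} and Wei and Xu \cite{WX}; see also Chen and Li \cite{CL}.

For equation \eqref{PDE}, the result is due to Cao, Dai and Qin \cite[Theorem 1.1]{CDQ}, who assume $n\geq2$ and $u\geq0$. They argue by contradiction from the largest index $k$ at which positivity fails. They integrate a chain of radial differential inequalities and insert the result into the Green--Poisson formula for $\FL$ on a ball. The cases of odd $k$, even $k\geq2$ and $k=0$ are then excluded separately, the last two by a further integration in the radius. This method was adapted to Hartree type equations by Dai, Liu and Qin \cite{DLQ}, to the opposite order of composition by Xu \cite{X}, and to sign-changing solutions with $f=u_{+}^{\gamma}$ and $u=o(|x|^{\alpha+4/\alpha})$ by Du, Feng, Hu and Li \cite{DFHL}.

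Another approach first represents $u$ by a Riesz potential. In this way Ao, Gonz\'alez, Hyder and Wei \cite[Theorem 1.8]{AGHW} obtained a result for distributional solutions of either sign, which covers the range $\alpha<1$, $2m+\alpha<n$. See also Yang \cite{Y} for Hardy--H\'enon equations.

We give a direct proof for the whole range of parameters.

\begin{thm}\label{Thm0}
Let $n\geq1$, $m\geq1$ and $0<\alpha<2$, and let $u$ be a classical solution of \eqref{PDE} with $f\geq0$. Then
\[
(-\Delta)^{i+\frac{\alpha}{2}}u\geq0\quad\text{in }\R^{n},\qquad i=0,1,\dots,m-1.
\]
\end{thm}

Theorem \ref{Thm0} contains \cite[Theorem 1.1]{CDQ} and drops the hypothesis $u\geq0$. The idea is that a superharmonic function is at least as large as its radial averages. If we average $(-\Delta)^{i+\frac{\alpha}{2}}u$ against a \emph{smooth} radial weight, the whole operator can be moved onto the weight. The condition $u\in\La(\R^{n})$ then forces the averages to tend to zero as the radius grows.

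\begin{rem}
The ingredients are classical. Lemma \ref{dual} below is the standard fact that allows one to define $\FL$ on $\La(\R^{n})$ by duality (see \cite[Section 2]{S}); we include its proof. Rescaled test functions were used systematically by Mitidieri and Pohozaev \cite{MP}. For operators of even order, the vanishing of averages at infinity was exploited by Caristi, D'Ambrosio and Mitidieri \cite{CDM}, and later in \cite{NY,D}. Our contribution is the observation that this vanishing is automatic for every intermediate Laplacian in \eqref{PDE}, so that the mean value inequality alone completes the proof.
\end{rem}

\begin{rem}
The growth restriction $u\in\La(\R^{n})$ comes with the definition \eqref{defn}, and it has no automatic counterpart when $\alpha=2$. Indeed, $u=|x|^{2}$ satisfies $(-\Delta)^{m+1}u=0$ and $-\Delta u<0$. This function just fails to lie in $\mathcal{L}_{2}(\R^{n})$.
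\end{rem}

Since $u$ may have either sign, the sub poly-harmonic properties of \cite[Theorem 1.2]{CDQ} no longer need a separate argument.

\begin{thm}\label{Thm1}
Let $n\geq1$, $m\geq1$ and $0<\alpha<2$, and let $u$ be a classical solution of \eqref{PDE} with $f\leq0$. Then $(-\Delta)^{i+\frac{\alpha}{2}}u\leq0$ in $\R^{n}$ for $i=0,1,\dots,m-1$.
\end{thm}

\subsection{Liouville theorems}
We record two applications. Neither is used in the proof of Theorem \ref{Thm0}.

\smallskip
{\em (i) Fractional poly-harmonic functions.} The next statement extends \cite[Theorem 1.3]{CDQ} to functions that may change sign.

\begin{thm}\label{Thm2}
Let $n\geq1$, $m\geq1$ and $0<\alpha<2$. Every classical solution of $(-\Delta)^{m+\frac{\alpha}{2}}u=0$ in $\R^{n}$ is affine. In particular, every nonnegative one is constant.
\end{thm}

{\em (ii) Critical and super-critical orders.} Test functions also give a short proof of the following result. An analogue for even orders was proved by D'Ambrosio \cite{D}.

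\begin{thm}\label{Thm3}
Let $n\geq2$, $m\geq1$, $0<\alpha<2$ and $2m+\alpha\geq n$. If $u\geq0$ is a classical solution of \eqref{PDE} with $f\geq0$, then $u$ is constant and $f\equiv0$.
\end{thm}

\begin{rem}
Suppose in addition that $f$ is positive somewhere whenever $u>0$ in $\R^{n}$. Then Theorem \ref{Thm3} gives $u\equiv0$. For $n\geq3$ this is \cite[Theorem 1.14]{CDQ}.
\end{rem}

Theorem \ref{Thm0} is proved in Section 2, Theorems \ref{Thm1} and \ref{Thm2} in Section 3, and Theorem \ref{Thm3} in Section 4. Below, $B_{R}$ is the ball of radius $R$ centered at the origin, and integrals without a stated domain are over $\R^{n}$. The letter $C$ stands for positive constants that may depend on $n$, $m$, $\alpha$ and on fixed test functions.

\section{Proof of Theorem \ref{Thm0}}

\begin{lem}\label{dual}
For each $\psi\in C_{c}^{\infty}(\R^{n})$ there is a constant $C_{\psi}$ such that, for all $w\in C^{2}\cap\La(\R^{n})$,
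\begin{equation}\label{2-1}
\int\psi\,\FL w\,dx=\int w\,\FL\psi\,dx\geq-C_{\psi}\|w\|_{\La}.
\end{equation}
\end{lem}

\begin{proof}
Put
\[
\delta_{h}w(x):=2w(x)-w(x+h)-w(x-h),\qquad A_{w}(x):=\int\frac{|\delta_{h}w(x)|}{|h|^{n+\alpha}}\,dh.
\]
The function $A_{w}$ is locally bounded: use Taylor's formula for $|h|\leq1$, and $w\in\La(\R^{n})$ for $|h|>1$. Symmetrizing \eqref{defn} therefore gives
\[
\FL w(x)=\frac{C_{n,\alpha}}{2}\int\frac{\delta_{h}w(x)}{|h|^{n+\alpha}}\,dh.
\]
The same holds for $\psi$. Moreover, if $\operatorname{supp}\psi\subset B_{\rho}$ and $|x|\geq2\rho$, then
\[
A_{\psi}(x)\leq2\int_{B_{\rho}}\frac{|\psi(y)|}{|x-y|^{n+\alpha}}\,dy\leq\frac{C}{|x|^{n+\alpha}}.
\]
Hence $\int|w|A_{\psi}\,dx\leq C\|w\|_{\La}$, which gives the inequality in \eqref{2-1}.

For each $h$, a change of variables shows that $\int\psi\,\delta_{h}w\,dx=\int w\,\delta_{h}\psi\,dx$. Divide by $|h|^{n+\alpha}$ and integrate in $h$. Fubini's theorem applies on both sides, because $\int|\psi|A_{w}\,dx$ and $\int|w|A_{\psi}\,dx$ are finite. This gives the equality in \eqref{2-1}.
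\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm0}]
Let $v_{i}:=(-\Delta)^{i+\frac{\alpha}{2}}u$ for $0\leq i\leq m$. Since $v_{m}=f\geq0$, it suffices to show that $v_{i+1}\geq0$ implies $v_{i}\geq0$ for $0\leq i\leq m-1$. The hypotheses are translation invariant, so we need only prove $v_{i}(0)\geq0$.

Fix a radial function $\varphi\in C_{c}^{\infty}(\R^{n})$ with $\varphi\geq0$ and $\int\varphi\,dx=1$. Since $-\Delta v_{i}=v_{i+1}\geq0$, the mean of $v_{i}$ over any sphere centered at $0$ is at most $v_{i}(0)$. Thus
\[
v_{i}(0)\geq\int\varphi(x)\,v_{i}(Rx)\,dx\qquad\text{for all }R\geq1.
\]
The function $u_{R}(x):=R^{-\alpha}u(Rx)$ satisfies $(-\Delta)^{i}\FL u_{R}(x)=R^{2i}v_{i}(Rx)$. We integrate by parts and apply Lemma \ref{dual} with $\psi=(-\Delta)^{i}\varphi$, which does not depend on $R$. This yields
\[
v_{i}(0)\geq R^{-2i}\int\psi\,\FL u_{R}\,dx\geq-C_{\psi}\|u_{R}\|_{\La}=-C_{\psi}\int\frac{|u(y)|}{R^{n+\alpha}+|y|^{n+\alpha}}\,dy.
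\]
Since $u\in\La(\R^{n})$, the last integral tends to $0$ as $R\to\infty$ by dominated convergence. Hence $v_{i}(0)\geq0$.
\end{proof}

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}

Theorem \ref{Thm1} is Theorem \ref{Thm0} applied to $-u$.

If $(-\Delta)^{m+\frac{\alpha}{2}}u=0$, these two theorems together give $\FL u=0$. By Lemma \ref{dual},
\begin{equation}\label{3-1}
\int u\,\FL\psi\,dx=0\qquad\text{for all }\psi\in C_{c}^{\infty}(\R^{n}).
\end{equation}
A theorem of Fall \cite{F} (see also Chen, D'Ambrosio and Li \cite{CDL}) states that every $u\in\La(\R^{n})$ satisfying \eqref{3-1} is affine. A nonnegative affine function is constant, so Theorem \ref{Thm2} follows. \qed

\section{Proof of Theorem \ref{Thm3}}

Theorem \ref{Thm0} gives $v_{0}:=\FL u\geq0$. Let $\Phi(x):=(1+|x|^{2})^{-\frac{n-\alpha}{2}}$. We use the well-known identity (see \cite{CLO,Lieb})
\[
\FL\Phi=c\,(1+|x|^{2})^{-\frac{n+\alpha}{2}},\qquad c=c(n,\alpha)>0.
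\]

We first show that $v_{0}\Phi$ is integrable. Choose a smooth convex function $H$ on $\R$ with $H=0$ on $(-\infty,1]$ and $H'=1$ on $[2,\infty)$, so that $0\leq H'\leq1$. Put $\psi_{\varepsilon}:=\varepsilon H(\Phi/\varepsilon)$. Since $n>\alpha$, we have $0\leq\psi_{\varepsilon}\in C_{c}^{\infty}(\R^{n})$, and $\psi_{\varepsilon}\to\Phi$ pointwise as $\varepsilon\to0$. As in \cite{CC}, convexity gives
\[
\psi_{\varepsilon}(x)-\psi_{\varepsilon}(y)\leq H'\big(\Phi(x)/\varepsilon\big)\big(\Phi(x)-\Phi(y)\big),
\]
and therefore $\FL\psi_{\varepsilon}\leq H'(\Phi/\varepsilon)\FL\Phi\leq\FL\Phi$. By Fatou's lemma, Lemma \ref{dual} and $u\geq0$,
\begin{equation}\label{4-1}
\int v_{0}\Phi\,dx\leq\liminf_{\varepsilon\to0}\int u\,\FL\psi_{\varepsilon}\,dx\leq C\|u\|_{\La}<\infty.
\end{equation}

Now take $0\leq\eta\in C_{c}^{\infty}(B_{1})$ with $\eta=1$ on $B_{1/2}$, and let $R\geq1$. Integrating by parts and using $2m\geq n-\alpha$, we get
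\[
\int_{B_{R/2}}f\,dx\leq\int\eta\Big(\frac{x}{R}\Big)(-\Delta)^{m}v_{0}\,dx\leq\frac{C}{R^{2m}}\int_{B_{R}}v_{0}\,dx\leq\frac{C}{R^{n-\alpha}}\int_{B_{R}}v_{0}\,dx.
\]
The functions $R^{\alpha-n}\chi_{B_{R}}$ are bounded by $C\Phi$ and tend to $0$ pointwise as $R\to\infty$. By \eqref{4-1} and dominated convergence, the right-hand side tends to $0$. Since $f=(-\Delta)^{m}v_{0}$ is continuous and nonnegative, $f\equiv0$. Theorem \ref{Thm2} now shows that $u$ is constant. \qed

\end{document}
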